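\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\word}{\mathbf{w}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Dedekind sums along polynomials and powers]{On the distribution of Dedekind sums along polynomials and powers}
\author{Claude}
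\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a large prime and let $f$ be any non-constant rational function of bounded degree over $\FF_p$. We show that the Dedekind sums $s(f(n),p)$, $n\in\FF_p$, obey Vardi's Cauchy law, and that the sums attached to distinct positive powers of $f(n)$ are asymptotically independent. In particular, $s(a,p),s(a^2,p),\ldots,s(a^k,p)$ behave like independent Cauchy variables. We also prove the corresponding Gaussian law for the number of steps of the Euclidean algorithm. No average over $p$ is taken. The main step is a quantitative passage from pairwise to mutual independence for points on closed horocycles.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper studies Dedekind sums and continued fractions when the denominator is a single prime and the numerators are subject to algebraic constraints.

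\subsection{Dedekind sums}

For a prime $p$ and an integer $a$ prime to $p$, the Dedekind sum is
\[
s(a,p)=\sum_{x=1}^{p-1}\Bigl(\frac xp-\frac12\Bigr)\Bigl(\Bigl\{\frac{ax}{p}\Bigr\}-\frac12\Bigr).
\]
It depends only on $a\in\FF_p^\times$ and satisfies $s(a^{-1},p)=s(a,p)=-s(-a,p)$.

Restricting the numerator can change the statistics of Dedekind sums. Ito predicted that their mean over the Farey fractions in $[0,1/2]$ is unbounded. Minelli, Sourmelidis and Technau proved this in~\cite{MST1}, and in~\cite{MST2} they found the size of the bias on $[0,\alpha)$ for rational and for almost all $\alpha$. Such means are governed by rare large values. The typical values were described by Vardi~\cite{Vardi}: on average over numerators and denominators, $2\pi s(a,q)/\log q$ has the standard Cauchy distribution (see also~\cite{BD}).

For a single denominator, Aistleitner, Borda and Hauke~\cite{ABH} obtained tail estimates. Very recently El-Baz, Str\"ombergsson and Wu~\cite{ESW} established the Cauchy law itself, with the numerator running through all reduced residues. We show that, for prime denominators, the law survives when the numerator is confined to the values of an arbitrary rational function. Throughout, $n$ is uniformly distributed on the elements of $\FF_p$ which are neither zeros nor poles of $f$.

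\begin{thm}\label{thm:one}
Fix $D\ge1$. For each prime $p$ let $f\in\FF_p(X)$ be non-constant of degree at most $D$. Then, for every $z\in\RR$,
\[
\PP\Bigl(\frac{2\pi\, s(f(n),p)}{\log p}\le z\Bigr)\longrightarrow\frac12+\frac{\arctan z}{\pi}\qquad(\text{as }p\to\infty).
\]
\end{thm}

The next question is whether algebraically related numerators have related Dedekind sums. The classical example is $a,a^2,a^3,\ldots$, since $12s(a^j,p)/p$ is essentially the serial correlation at lag $j$ of the congruential generator $x\mapsto ax \bmod p$ (see~\cite[\S3.3.3]{Knuth}). Our main result, of which Theorem~\ref{thm:one} is a special case, says that no relation is visible in the limit.

\begin{thm}\label{thm:joint}
Fix $D\geq1$ and distinct positive integers $e_1,\ldots,e_k$. For each prime $p$ let $f$ be as in Theorem~\ref{thm:one}, and let $b_1,\ldots,b_k\in\FF_p^\times$ be arbitrary. Then, as $p\to\infty$,
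\[
\frac{2\pi}{\log p}\Bigl(s\bigl(b_1f(n)^{e_1},p\bigr),\ldots,s\bigl(b_kf(n)^{e_k},p\bigr)\Bigr)
\]
converges in distribution to a vector of $k$ independent standard Cauchy variables.
\end{thm}

For instance, each of the $2^k$ sign patterns of $s(a,p),\ldots,s(a^k,p)$ occurs for $(2^{-k}+o(1))p$ residues $a$. To our knowledge, Theorem~\ref{thm:one} is new already for $f=X^2+1$, and Theorem~\ref{thm:joint} already for the pair $s(a,p)$, $s(a^2,p)$.

\subsection{The number of steps of the Euclidean algorithm}

Write $a/p=[0;a_1,\ldots,a_L]$ with $a_L\ge2$, so that $L=L(a/p)$ counts the divisions made by the Euclidean algorithm. By the formula of Barkan~\cite{Barkan} and Hickerson~\cite{Hickerson},
\begin{equation}\label{eq:BH}
12\,s(a,p)=a_1-a_2+a_3-\dots\pm a_L+O(1).
\end{equation}
Thus Theorem~\ref{thm:joint} is a statement about large partial quotients, whereas $L$ is governed by the small ones.

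Heilbronn~\cite{Heilbronn} showed that $L(a/q)$ has mean asymptotic to $\mu\log q$, where $\mu=12\pi^{-2}\log2$. With an extra average over $q$, Hensley~\cite{Hensley} proved that $L$ is asymptotically normal with variance $\sigma^2\log q$, and Baladi and Vall\'ee~\cite{BV} extended this to general costs. Here $\sigma^2=\mu^3\sigma_0^2=0.516\ldots$, where $\sigma_0^2j$ is the asymptotic variance of the logarithm of the $j$th convergent denominator of a random real number. For a single denominator, David and Shapira~\cite{DS} proved a law of large numbers, and Kim and Lee~\cite{KL} have just proved the central limit theorem. For prime denominators we extend the latter as follows.

\begin{thm}\label{thm:euclid}
Under the assumptions of Theorem~\ref{thm:joint}, the vector with coordinates
\[
\frac{L\bigl(b_if(n)^{e_i}/p\bigr)-\mu\log p}{\sigma\sqrt{\log p}}\qquad(1\le i\le k)
\]
converges in distribution to a vector of $k$ independent standard normal variables.
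\end{thm}

The second half of the expansion of $a/p$ is, in reverse order, the first half of that of $a^{-1}/p$. Both~\cite{ESW} and~\cite{KL} show that the two halves are nearly independent, using bilinear forms in Kloosterman sums after Shkredov~\cite{Shkredov}. We use the same splitting, but those estimates do not suffice here. The number of solutions of $f(n)=a$ does not vary slowly with either $a$ or $a^{-1}$. Moreover, Theorem~\ref{thm:joint} involves $2k$ halves, each of which almost determines $n$. We prove instead that any bounded number of short stretches of these halves are independent, with an error smaller than every power of $\log p$. This is enough for the method of moments.

The proof rests on the substitution $a\mapsto ra$, where $r$ runs through many divisors of one integer. A single unwanted correlation then produces a large family of them, all depending on a variable with comparatively few values, and we show that this is impossible.

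Several ideas behind this have precedents.
\begin{itemize}
\item Invariance under dilations is used for such problems in~\cite{DS,ELS}. For fixed test functions, independence statements of this type are the subject of the joinings theorem of Einsiedler and Lindenstrauss~\cite{EL}, which gives no rate. Playing many dilates against a counting bound is reminiscent of~\cite{CDT}.
\item Our comparison of a trace with a multiplicity follows Sarnak and Xue~\cite{SX} and Bourgain and Gamburd~\cite{BG}.
\item Lemma~\ref{lem:three} is in the spirit of the theory of pairwise independent joinings~\cite{dJR,King}.
\item The last step is a finite form of Furstenberg's disjointness of independent and deterministic processes~\cite{Furstenberg}. It uses sums of products of the kind studied in~\cite{FKM}.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:aux} contains the lemmas. In Section~\ref{sec:main} we state Proposition~\ref{prop:main} and derive the theorems from it. The proposition is proved in Section~\ref{sec:prop}. Section~\ref{sec:remarks} describes what remains open.

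\subsection{Notation}
The symbols $O$, $o$ and $\ll$ have their usual meanings. The letters $c,C$ denote positive constants which may change between occurrences. All constants may depend on parameters declared to be fixed. We write $\EE_a$ for the average over $a\in\FF_p^\times$, and we read $a/p$ as a number in $(0,1)$. The base of the natural logarithm is $\ee$, while $e$ denotes an exponent.

\section{Auxiliary results}\label{sec:aux}

\subsection{Lemmas on horocycles}

Let $G=\SL_2(\RR)$ and
\[
u(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad h(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
Give $G$ the left-invariant Riemannian metric for which the standard basis of its Lie algebra is orthonormal. Then $\dist(g,gu(\theta))\le|\theta|$, and right multiplication by $h(y)$ expands distances by a factor at most $\max(y,1/y)$.

If a bounded function $V$ on $G$ is left-invariant under a congruence subgroup, let $\int V$ be its mean over the quotient. This does not depend on the subgroup. It is unchanged on replacing $V(g)$ by $V(g_1gg_2)$, where $g_1,g_2\in G$ and $g_1$ is a real multiple of a rational matrix.

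A \emph{test function of complexity} $Q\geq1$ is a $Q$-Lipschitz function $W\colon G\to[-1,1]$ which is left-invariant under $\Gamma_0(M)$ for some $M\le Q$, called its level. Put
\[
W[\theta,y]=W(u(\theta)h(y)),\qquad W_r(g)=W(h(r)gh(r)^{-1})\quad(r\in\mathbb N).
\]
The function $W[\,\cdot\,,y]$ is $1$-periodic and $Q/y$-Lipschitz. The dilate $W_r$ has level $Mr$ and complexity $Qr$, and
\begin{equation}\label{eq:dilate}
W_r[\theta,y]=W[r\theta,y].
\end{equation}

\begin{lem}\label{lem:standard}
Let $W$ be a test function of complexity $Q$. The following hold with absolute constants.
\begin{enumerate}
\item If $\phi\colon\RR/\ZZ\to[-1,1]$ is $K$-Lipschitz, $K\ge1$, then
\[
\int_0^1\phi(\theta)W[\theta,y]\,d\theta=\int_0^1\phi\cdot\int W+O\bigl(Q^C(Ky)^c\bigr).
\]
\item If $W$ has level $1$, then $\EE_aW[a/p,1/p]=\int W+O(Qp^{-c})$.
\item Let $V\colon G\to[-1,1]$ be left-invariant under $\Gamma(M)$. Let $\theta=Mv/d$ with $d$ squarefree and $\gcd(Mv,d)=1$. Then
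\[
\Bigl|\int V(u(\theta)\,\cdot\,)V-\Bigl(\int V\Bigr)^2\Bigr|\le\prod_{\substack{\ell\mid d\\ \ell\text{ prime}}}3\ell^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
These are standard consequences of spectral gaps. Part (3) is the bound for the normalised Hecke operator of $\operatorname{diag}(d,1/d)$ on functions of mean zero that results from the exponent $1/4$ towards the Ramanujan conjecture; see~\cite{GJ,COU}.

Up to $O(1/p)$, the average in (2) is the value at the identity of the normalised Hecke translate $T_pW$. This function is $Q$-Lipschitz and, by the same references, lies within $O(p^{-1/4})$ of $\int W$ in $L^2$. This gives (2).

For (1), let $\rho(g)$ be the length of a shortest non-zero vector of $\ZZ^2g$. Selberg's spectral gap and the thickening argument of~\cite{KM} give
\[
\int_0^1W(gu(v)h(y'))\,dv=\int W+O\bigl((Q/\rho(g))^Cy'^{\,c}\bigr)\qquad(0<y'\le1).
\]
We may assume $Ky<1$. Put $y_0=(y/K)^{1/2}$, replace $\theta$ by $\theta+vy_0$, and average over $v\in[0,1]$. This changes $\phi$ by at most $(Ky)^{1/2}$. Now use the last display with $g=u(\theta)h(y_0)$ and $y'=(Ky)^{1/2}$. For $\rho<1$, the set of $\theta$ with $\rho(g)<\rho$ has measure $O(\rho^2)$. Taking $\rho$ to be a small power of $Ky$ completes the proof.
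\end{proof}

We need to bound correlations of a growing number of dilates. It is essential that the number $m$ below may be much larger than $\log\omega$.

\begin{lem}\label{lem:dilates}
Let $\omega$ be sufficiently large and $2\le m\le(\log\omega)^{3/2}$. Let $W$ be a test function with $\int W=0$, and let $\cP$ be a set of $\omega$ primes exceeding $\omega$, none of which divides the level of $W$. Let $r_1,\ldots,r_m\in\mathbb N$. Suppose that, for each $l\ge2$, at least $\omega/8$ primes of $\cP$ divide $r_l$ but not $r_1$. Then
\[
\Bigl|\int W_{r_1}\cdots W_{r_m}\Bigr|\le\exp(-\omega^{3/4}).
\]
\end{lem}

\begin{proof}
Let $\cP_l$ be the set of primes of $\cP$ dividing $r_l$ but not $r_1$, and put $v=\lceil(\log\omega)^{3/4}\rceil$. Among any $m'\ge16v$ of these sets there are $v$ with at least $16^{-v}\omega$ common elements. Indeed, a prime lying in $x$ of the $m'$ sets lies in $v$ randomly chosen distinct ones with probability at least $(\max(x-v,0)/m')^v$. The mean of $x$ over $\cP$ is at least $m'/8$, so the claim follows by convexity.

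Remove such groups of $v$ indices while possible, and treat the remaining indices singly. This partitions $\{2,\ldots,m\}$ into $s\le17v$ groups. For the $i$th group choose $t=\lfloor16^{-v}\omega/s\rfloor$ primes common to its sets $\cP_l$, using no prime twice, and let $d_i$ be their product. Note that $t=\omega^{1-o(1)}$ and $2^s=\omega^{o(1)}$.

Every $W_{r_l}$ is left-invariant under $u(\ZZ)$, and those in the $i$th group are left-invariant under $u(d_i^{-1}\ZZ)$. Average over $d_i^{-1}\ZZ/\ZZ$ and apply the Cauchy--Schwarz inequality, for $i=1,\ldots,s$ in turn. As in Gowers's box inequality, the $i$th step removes the $i$th group. Since $r_1$ is prime to each $d_i$, we obtain
\[
\Bigl|\int W_{r_1}\cdots W_{r_m}\Bigr|^{2^s}\le\EE_{\theta_1,\ldots,\theta_s}\int V_s.
\]
Here $\theta_i$ is uniform in $d_i^{-1}\ZZ/\ZZ$, $V_0=W$, and $V_i=V_{i-1}\cdot V_{i-1}(u(\theta_i)\,\cdot\,)$.

If $W$ has level $M$, then $V_{i-1}$ is invariant under $u(\ZZ)$ and under $\Gamma(M_i)$, where $M_i=M(d_1\cdots d_{i-1})^2$. As $M_i$ is prime to $d_i$, we may represent $\theta_i$ by a fraction with numerator divisible by $M_i$. Lemma~\ref{lem:standard}(3) gives $|\int V_i|\le|\int V_{i-1}|+\prod_\ell3\ell^{-1/2}$, where $\ell$ runs through the primes in the denominator of $\theta_i$. The mean of this product is at most $\prod_{\ell\mid d_i}(\ell^{-1}+3\ell^{-1/2})\le2^{-t}$. Hence our integral is at most $(s2^{-t})^{2^{-s}}=\exp(-\omega^{1-o(1)})$ in absolute value.
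\end{proof}

\subsection{Lemmas on congruences}

\begin{lem}\label{lem:cycles}
Fix distinct non-zero integers $e,e'$ and $\epsilon>0$. Put $e_i=e$ for odd $i$ and $e_i=e'$ for even $i$. There is $j\ge1$ with the following property. If $\cT,\cT'\subseteq\FF_p$ both have $H\ge p^\epsilon$ elements, then only $O(H^{2j})$ tuples $(x_1,\ldots,x_{2j})\in(\FF_p^\times)^{2j}$ satisfy
\[
t_i\coloneqq x_{i+1}^{e_i}-x_i^{e_i}\in\begin{cases}\cT&(i\text{ odd}),\\ \cT'&(i\text{ even})\end{cases}
\]
for $1\le i\le 2j$, where $x_{2j+1}=x_1$.
\end{lem}

\begin{proof}
We may assume that $p$ is large. The vector $t=(t_i)$ and any one $x_i$ determine the tuple up to $O(1)$ choices. In particular, each $t$ arises from $O(p)$ tuples.

\emph{Suppose first that $e'=-e$.} Let $\varrho$ be the law of $\bigl(\begin{smallmatrix}1&0\\v'&1\end{smallmatrix}\bigr)\bigl(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\bigr)\in\SL_2(\FF_p)$ for uniform $v\in\cT$, $v'\in\cT'$. Then $x_1^e$ is a fixed point of a product of $j$ such matrices determined by $t$. A product other than $\pm1$ has at most two fixed points, so it suffices to show that $\varrho^{*j}(\pm1)\ll1/p$.

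The $\varrho$-probability of sending one given point of $\PP^1(\FF_{p^2})$ to another is at most $1/H$. By Dickson's classification, a proper subgroup of $\SL_2(\FF_p)$ has order at most $120$ or contains a subgroup of index at most $2$ fixing such a point. Hence $\varrho$ and its symmetrisation $\varrho'=\check\varrho*\varrho$ give mass $O(1/H)$ to each coset of each proper subgroup.

For a symmetric measure with this property, the theorem of Bourgain and Gamburd~\cite{BG}, in the form~\cite[Lemma~3 and (15)]{Bourgain}, gives $\|\varrho'^{*l}\|_\infty<2p^{-3}$ for some $l=l(\epsilon)$. Non-trivial irreducible representations have dimension at least $(p-1)/2$. Taking traces, we see that convolution with $\varrho$ has norm $O(p^{-1/(2l)})$ on functions of mean zero. So $j=2l$ suffices.

\emph{Now suppose that $|e|\ne|e'|$}, say $|e|>|e'|$. Consider the morphism $\Theta\colon x\mapsto t$ from $\mathbb G_m^{2j}$ to $\mathbb A^{2j}$. We claim that, over $\CC$, the points with infinite fibre lie in a subvariety of codimension at least $j/2$. The same then holds in large characteristic, with bounded degree. By the Schwartz--Zippel bound, only $O(H^{3j/2})$ of our vectors $t$ have an infinite fibre. Finite fibres have $O(1)$ points. The total is thus $O(H^{2j}+pH^{3j/2})$, and any $j\ge2/\epsilon$ suffices.

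To prove the claim, let $V$ be an irreducible component of the closed set of points at which the fibre of $\Theta$ has positive dimension. Let $Z$ be the closure of $\Theta(V)$ and let $\gamma$ be its codimension. Choose a point of $V$ generic over $\overline\QQ$. Let $t$ be its image and $\mathcal C\subseteq V$ an irreducible curve through it in the fibre. Every $x_i$ is non-constant on $\mathcal C$. Define
\[
\lambda_1=1,\qquad\lambda_{i+1}=\frac{e_i}{e_{i+1}}\,x_{i+1}^{e_i-e_{i+1}}\lambda_i\qquad(1\le i<2j).
\]
The form $\sum_i\lambda_i\,dt_i$ telescopes to $\Lambda\,dx_1$ for a regular function $\Lambda$. Restricting it to $\mathcal C$ shows that $\Lambda=0$ on $\mathcal C$. At all but finitely many $x\in\mathcal C$, the differential of $\Theta$ maps $T_xV$ onto $T_tZ$, so $(\lambda_i(x))_i$ annihilates $T_tZ$. Therefore the functions $\lambda_i$ on $\mathcal C$ span a space of dimension at most $\gamma$.

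Exactly $\gamma$ of the $t_i$ are algebraic over $\QQ(t_1,\ldots,t_{i-1})$. Let $i$ be an odd index for which this is not so, and let $K$ be the algebraic closure of $\QQ(t_1,\ldots,t_{i-1})$. Take a place of $\mathcal C$ at which $\tau=x_{i+1}^e=x_i^e+t_i$ vanishes.

At this place $x_1,\ldots,x_i$ are finite and non-zero. Otherwise the defining equations would force the value of $x_i$ into $K\cup\{\infty\}$, although its $e$th power is $-t_i\notin K$. Solving the equations backwards, we see that $x_i,\ldots,x_1$ are units in $\CC[[\tau]]$. Hence so are $\lambda_1,\ldots,\lambda_i$. But $\lambda_{i+1}$ has order $(1-e'/e)\ord\tau$, which is not a multiple of $\ord\tau$. So $\lambda_{i+1}$ is not in the span of its predecessors. There are at least $j-\gamma$ such indices $i$, whence $\gamma\ge j-\gamma$.
\end{proof}

\begin{lem}\label{lem:weil}
Let $f\in\FF_p(X)$ be non-constant of degree at most $D<p$, and not a proper power in $\overline\FF_p(X)$. Put $\nu(a)=\#\{x\in\FF_p:f(x)=a\}$. There is a set $\mathcal E=\mathcal E^{-1}\subseteq\FF_p^\times$ of at most $4D^2$ elements such that
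\[
\EE_a\prod_{l\le m}\bigl(\nu(r_la)-1\bigr)\ll mD^{m+1}p^{-1/2}
\]
whenever $r_1,\ldots,r_m\in\FF_p^\times$ and $r_l/r_1\notin\mathcal E$ for all $l\ge2$. The implied constant is absolute.
\end{lem}

\begin{proof}
The map $f$ has at most $2D$ branch points. Let $\mathcal E$ consist of the elements of $\FF_p^\times$ which are quotients of two branch points other than $0$ and $\infty$. Let $K_l$ be the splitting field of $f(X)=r_lT$ over $\overline\FF_p(T)$, and put $K'=K_2\cdots K_m$.

The Galois extension $K_1\cap K'$ has degree prime to $p$ and is unramified outside $\{0,\infty\}$. So it equals $\overline\FF_p(T^{1/v})$ for some $v$. Since $f$ is not a proper power, the equation $f(X)=r_1T$ stays irreducible over this field. Thus $\operatorname{Gal}(K_1K'/K')$ permutes its roots transitively.

Apart from $O(D)$ values of $a$, the number $\nu(r_la)-1$ is the trace of Frobenius at $a$ in the permutation representation on the roots of $f(X)=r_lT$, with one trivial summand removed. By the transitivity just shown, the tensor product of these $m$ representations has no geometrically invariant vector. It has dimension at most $D^m$, is tame, and is ramified at $O(mD)$ points. The Riemann hypothesis for Artin $L$-functions of curves~\cite{Weil} gives the bound.
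\end{proof}

\subsection{From pairs to triples}

Pairwise independence does not imply mutual independence in general. The next lemma shows that it does preclude a large family of simultaneous triple correlations, provided that one of the variables takes few values.

\begin{lem}\label{lem:three}
Let $\xi,\upsilon,\zeta$ be random variables with finitely many values, $\upsilon$ having at most $J$. Suppose that the laws of $(\xi,\upsilon)$ and of $(\xi,\zeta)$ are each within $\delta$, in $\ell^1$, of the product of their marginals. For $r$ in a set of size $R$, let $w_r,F_r,F'_r$ be functions with values in $[-1,1]$ such that
\[
|\EE\, w_r(\xi)F_r(\upsilon)F'_r(\zeta)|\ge\kappa\ge0.
\]
Let $m$ be even, and assume that $|\EE\, w_{r_1}(\xi)\cdots w_{r_m}(\xi)|\le\epsilon$ whenever $r_1\notin\{r_2,\ldots,r_m\}$. Then, for every $j\ge1$,
\[
\kappa^{2j}\le2j\delta+J^{2/m}\bigl(mR^{-1/2}+\epsilon^{2j/m}\bigr).
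\]
\end{lem}

\begin{proof}
Form a Markov chain of copies $(\xi_i,\upsilon_i,\zeta_i)$, $1\le i\le2j$, of the triple. Copy $i+1$ is drawn from the joint law, conditioned on $\zeta_{i+1}=\zeta_i$ if $i$ is odd and on $\upsilon_{i+1}=\upsilon_i$ if $i$ is even.

Let $A_r$ be the operator $F\mapsto\EE(w_r(\xi)F(\upsilon)\mid\zeta)$. Then $\|A_rF_r\|_2\ge\kappa$ and $\|F_r\|_2\le1$. Jensen's inequality for the spectral measure of $A_r^*A_r$ gives
\[
\kappa^{2j}\le\langle(A_r^*A_r)^jF_r,F_r\rangle=\EE\,F_r(\upsilon_1)F_r(\upsilon_{2j})\prod_{i\le2j}w_r(\xi_i).
\]
Averaging over $r$, we get
\begin{equation}\label{eq:chain}
\kappa^{2j}\le\EE\max_{v,v'}\Bigl|\frac1R\sum_rF_r(v)F_r(v')\prod_{i\le2j}w_r(\xi_i)\Bigr|.
\end{equation}
Given the first $i$ copies, the law of $\xi_{i+1}$ is on average within $\delta$ of the law of $\xi$. At a cost of $2j\delta$ in~\eqref{eq:chain}, we may therefore take $\xi_1,\ldots,\xi_{2j}$ to be independent.

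Now fix $v,v'$ and expand the $m$th moment of the average over $r$. A tuple $(r_1,\ldots,r_m)$ in which some entry occurs only once contributes at most $\epsilon^{2j}$. The other tuples make up a proportion at most $m^mR^{-m/2}$. It remains to bound the maximum by the $\ell^m$-norm over the at most $J^2$ pairs $(v,v')$.
\end{proof}

\subsection{Continued fractions}

Let $\theta=[0;a_1,a_2,\ldots]$ have convergents $p_j/q_j$, with $q_0=1$. To $q_j$ we attach the \emph{signed digit} $(-1)^ja_{j+1}$, if it exists. For $0\le\alpha<\beta$, let $\word(\theta;\alpha,\beta)$ be the word formed by the signed digits with $p^\alpha\le q_j<p^\beta$.

\begin{lem}\label{lem:metric}
Let $\theta$ be uniform in $(0,1)$, fix $0\le\alpha<\beta\le1$, and let $p\to\infty$.
\begin{enumerate}
\item The length of $\word(\theta;\alpha,\beta)$, centred at $\mu(\beta-\alpha)\log p$ and divided by $\sqrt{\log p}$, converges with all moments to a centred normal variable of variance $(\beta-\alpha)\sigma^2$.
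\item Fix finitely many disjoint intervals $I$, possibly unbounded, at positive distance from $0$. The numbers of entries of the word in the sets $(\log p)I$ converge with all moments to independent Poisson variables of means $6\pi^{-2}(\beta-\alpha)\int_Iz^{-2}\,dz$.
\item Fix $\delta,\epsilon>0$, and let $S$ be the sum of the entries of modulus at most $\delta\log p$. Then $\limsup\PP(|S|>\epsilon\log p)\ll\delta/\epsilon^2$, with an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
We use three classical facts; see~\cite[Chapters 1--3]{IK} and~\cite{FV}. The partial quotients are exponentially $\psi$-mixing, and $\PP(a_j\ge t)=(1+O(\ee^{-cj}))\log_2(1+1/t)$ for $t\in\mathbb N$. The process $\log q_j-j/\mu$ satisfies the functional central limit theorem with variance $\sigma_0^2$. Finally, $\EE q_j^t\ll\exp(jt/\mu+Cjt^2)$ for small real $t$.

Let $j(Y)\ll\log Y$ be the number of $q_j<Y$. The third fact, with $t=\pm(\log Y)^{-1/2}$, gives
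\begin{equation}\label{eq:renewal}
\PP\bigl(|j(Y)-\mu\log Y|>z\sqrt{\log Y}\bigr)\ll\ee^{-cz}.
\end{equation}
Passing to first-passage times in the second fact gives the convergence in (1), and~\eqref{eq:renewal} gives convergence of moments.

For the deterministic range $\mu\alpha\log p\le j<\mu\beta\log p$, the first fact gives (2) by factorial moments. For that range it also shows that $S$ has mean $O(\log\log p)$, since the signs alternate, and variance $O(\delta\log^2p)$. This gives (3).

By~\eqref{eq:renewal}, with probability $1-o(1)$ the true range differs from this one only within $(\log p)^{2/3}$ of its endpoints. Those indices are negligible in (2) and (3), by a first moment bound. Lastly, the moments in (2) stay bounded, because only indices $j\ll\log p$ occur and any $m$ given partial quotients all exceed $t$ with probability at most $(C/t)^m$.
\end{proof}

Call a point $(x,v)$ of a lattice \emph{minimal} if $x>0$ and the rectangle $[-x,x]\times[-|v|,|v|]$ contains no lattice points other than $0$ and $\pm(x,v)$. Order the minimal points $z_j=(x_j,v_j)$ by $x_j$, and give $z_j$ the signed digit $\operatorname{sgn}(v_j)\lfloor|v_{j-1}/v_j|\rfloor$. Let $\word_\lambda(g)$ be the word of signed digits of the minimal points of $\ZZ^2g$ with $1\le x_j<\lambda$; take it to be empty if one of them is undefined. Convergents are best approximations, so
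\begin{equation}\label{eq:word}
\word(\theta;\alpha,\beta)=\word_\lambda\bigl(u(\theta)h(p^{-2\alpha})\bigr),\qquad\lambda=p^{\beta-\alpha},
\end{equation}
whenever $2\le p^\alpha<p^\beta\le p$ and $\theta$ is irrational or has denominator $p$.

\begin{lem}\label{lem:smooth}
Let $\phi$ be any function on words with values in $[-1,1]$, let $\lambda>1$, and let $0<\delta<1$. There are test functions $W^\pm$ of level $1$ and complexity $2/\delta$ such that $W^-\le\phi\circ\word_\lambda\le W^+$ and $\int(W^+-W^-)\ll\lambda\delta^{1/4}$.
\end{lem}

\begin{proof}
Put $W^+(g)=\sup_{g'}\bigl(\phi(\word_\lambda(g'))-2\dist(g,g')/\delta\bigr)$, and define $W^-$ by the analogous infimum. The two agree at $g$ if $\word_\lambda$ is constant on the $\delta$-ball about $g$.

Discard the lattices having a non-zero point with $|x|\le\lambda$ and $|v|\le\delta^{1/4}$. Discard also those having a non-zero point of norm at most $4\delta^{-1/4}$ within $C\delta^{3/4}$ of one of the lines $x=0$, $x=1$, $x=\lambda$, $v=0$. By Siegel's mean value theorem, we have discarded a set of measure $O(\lambda\delta^{1/4})$.

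In any other lattice, consider the chain of minimal points from the last one with $x_j<1$ to the first one with $x_j\ge\lambda$. Since $x_{j+1}|v_j|\le1$, these points satisfy $x_j\le\delta^{-1/4}$ and $|v_j|\le1$. Two points are consecutive minimal points precisely when they form a basis with $0<x_j<x_{j+1}$, $v_jv_{j+1}<0$ and $|v_{j+1}|<|v_j|$. These are conditions on the signs of the coordinates of $z_j$, $z_{j+1}$ and $z_{j+1}\pm z_j$. They persist on the $\delta$-ball, and so do the positions of the points relative to $x=1$ and $x=\lambda$. The moduli of the digits are the integers $t_j$ with $z_{j+1}=z_{j-1}+t_jz_j$, so the word persists too.
\end{proof}

The next lemma collects what we need about a single uniformly distributed numerator. Similar reductions appear in~\cite{ABH,ESW,KL}.

\begin{lem}\label{lem:halves}
Let $a$ be uniform in $\FF_p^\times$, and fix a sufficiently small $\eta>0$.
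\begin{enumerate}
\item Fix $\alpha<\beta$ with either $\beta<\frac12$ or $(\alpha,\beta)=(\frac12-\eta,\frac12+\eta)$. Then the laws of $\word(a/p;\alpha,\beta)$ and of $\word(\theta;\alpha,\beta)$, for uniform $\theta$, differ by $o(1)$ in total variation.
\item Up to order and up to $O(1)$ exceptional entries, the signed digits of $a/p$ are the entries of the two \emph{long} words $\word(a^{\pm1}/p;\eta,\frac12-\eta)$ and the three \emph{short} words $\word(a^{\pm1}/p;0,\eta)$, $\word(a/p;\frac12-\eta,\frac12+\eta)$. With probability $1-o(1)$, the exceptional entries have modulus at most $\sqrt{\log p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\beta<\beta'<1/2$. Outside a set of $\theta$ of measure $O(p^{\beta-\beta'})$, the first $q_j\ge p^\beta$ is at most $p^{\beta'}$. So there are $O(p^{2\beta'})$ disjoint intervals, of total length $1-o(1)$, on each of which the word is constant. An interval $I$ contains $p|I|+O(1)$ fractions $a/p$, which settles this case.

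For the middle window, use~\eqref{eq:word} and Lemma~\ref{lem:smooth} with $\lambda=p^{2\eta}$ and $\delta=p^{-12\eta}$. The functions $W^\pm(\,\cdot\,h(p^{2\eta}))$ have complexity $2p^{14\eta}$. Lemma~\ref{lem:standard}(1) and~(2), at $y=1/p$, show that both expectations of $\phi$ equal $\int W^++o(1)$, uniformly in $\phi$.

(2) Put $y_j=aq_j-pp_j$, so that $p/2\le q_{j+1}|y_j|\le p$. The pairs $(q_j,y_j)$ with $q_j,|y_j|\ge2$ are the minimal points of the lattice $\{y\equiv ax\bmod p\}$ whose coordinates both have modulus at least $2$. For them,
\[
a_{j+1}=\lfloor|y_{j-1}/y_j|\rfloor=\lfloor q_{j+1}/q_j\rfloor,\qquad(-1)^j=\operatorname{sgn}(q_jy_j).
\]
Exchanging the coordinates replaces $a$ by $a^{-1}$ and preserves these signed digits. If $q_j\ge p^{1/2+\eta}$, then $|y_j|<p^{1/2-\eta}$.

The exceptional entries therefore come from points with $|y|=1$ or from points in the box $|x|<p^{1/2+\eta}$, $|y|<p^{1/2-\eta}$. The latter have $q_{j+1}>p^{1/2+\eta}/2$, so there are $O(1)$ exceptions in all. The digit at $(x,y)$ has modulus at most $p/|xy|$. For $t\geq2$, there are $O(pt^{-1}\log t)$ integer points of these two kinds with $0<|xy|\le p/t$, and each lies in the lattice with probability $1/(p-1)$. Take $t=\sqrt{\log p}$.
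\end{proof}

\section{Proofs of the main results}\label{sec:main}

Our main technical result says that distinct powers of $f(n)$ look like independent uniform real numbers to any bounded number of test functions.

\begin{prop}\label{prop:main}
Fix $k,D,E\in\mathbb N$ and $A,\eta>0$. Let $f\in\FF_p(X)$ be non-constant of degree at most $D$. For $1\le i\le k$, let $W_i$ be a test function of complexity $(\log p)^A$, and let
\[
p^{-1+\eta}\le y_i\le p^{-\eta},\qquad e_i\in\ZZ,\quad 0<|e_i|\le E,\qquad b_i\in\FF_p^\times,
\]
where $b_i=b_{i'}$ whenever $e_i=e_{i'}$. Then
\[
\EE\prod_{i\le k}W_i\Bigl[\frac{b_if(n)^{e_i}}{p},y_i\Bigr]=\prod_{e}\int_0^1\prod_{i:\,e_i=e}W_i[\theta,y_i]\,d\theta+O\bigl((\log p)^{-A}\bigr).
\]
\end{prop}

We assume this for the rest of the section. In the setting of Theorem~\ref{thm:joint}, put $X_i=b_if(n)^{e_i}$. Each value of $X_i$ has probability $O(1/p)$. Hence
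\begin{equation}\label{eq:dominate}
\PP(X_i\in\mathcal A)\ll\#\mathcal A/p\qquad\text{for all }\mathcal A\subseteq\FF_p^\times.
\end{equation}

\begin{lem}\label{lem:long}
Fix a small $\eta>0$. The conclusions (1) and (2) of Lemma~\ref{lem:metric} hold for each of the $2k$ long words $\word(X_i^{\pm1}/p;\eta,\frac12-\eta)$. In each case the convergence is joint, and the limits for different words are independent.
\end{lem}

\begin{proof}
Normal and Poisson laws are determined by their moments. So it suffices to compare mixed moments of any fixed order $k'$ with those obtained on replacing the $2k$ points $X_i^{\pm1}/p$ by independent uniform real numbers.

Split $[p^\eta,p^{1/2-\eta})$ into $\lceil\log p\rceil$ intervals $[Y,\lambda Y)$ with $\lambda\le2$. Each contains at most two of the $q_j$. By~\eqref{eq:word}, each count in question, centred if necessary, is a sum of $O(\log p)$ bounded terms of the form $\phi(\word_\lambda(u(X_i^{\pm1}/p)h(Y^{-2})))$. A mixed moment is thus a sum of $O((\log p)^{k'})$ expectations of products of $k'$ such terms.

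After scaling, replace each term by its majorant from Lemma~\ref{lem:smooth}, with $\delta=(\log p)^{-4k'-4}$. By Proposition~\ref{prop:main} with one factor and by Lemma~\ref{lem:standard}(1), this changes each expectation by $O((\log p)^{-k'-1})$ in both models. The $2k$ exponents $\pm e_i$ are distinct, and $p^{-1+2\eta}\le Y^{-2}\le p^{-2\eta}$. Proposition~\ref{prop:main} with $A=4k'+5$ now shows that the two moments differ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
By Lemma~\ref{lem:halves}(2), $L(X_i/p)$ is the total length of five words, up to $O(1)$. Centre each length as in Lemma~\ref{lem:metric}(1), and divide by $\sigma\sqrt{\log p}$. The five centring terms add up to $\mu\log p$.

By Lemma~\ref{lem:long}, the contributions of the long words for $i=1,\ldots,k$ converge to independent normal variables of variance $1-4\eta$. By~\eqref{eq:dominate} and Lemmas~\ref{lem:halves}(1) and~\ref{lem:metric}(1), the contribution of a short word exceeds $\epsilon$ in modulus with probability $O(\eta/\epsilon^2)+o(1)$. Let $p\to\infty$ and then $\eta\to0$.
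\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:joint}]
Fix $\delta>0$, and call a signed digit large if its modulus exceeds $\delta\log p$. By~\eqref{eq:dominate} and Lemmas~\ref{lem:halves} and~\ref{lem:metric}(2), the probability that $X_i/p$ has a large digit which is exceptional or lies in a short word is $O(\eta/\delta)+o(1)$.

Apply Lemma~\ref{lem:long} and let $\eta\to0$. The large digits of $X_1/p,\ldots,X_k/p$, divided by $\log p$, then converge to $k$ independent Poisson processes of finite intensity $6\pi^{-2}z^{-2}\,dz$ on $\{|z|>\delta\}$. Their sums therefore converge to independent variables with characteristic function
\[
\exp\Bigl(\frac6{\pi^2}\int_{|z|>\delta}\frac{\cos(tz)-1}{z^2}\,dz\Bigr),
\]
which tends to $\exp(-6|t|/\pi)$ as $\delta\to0$.

For the remaining digits, apply~\eqref{eq:dominate} and Lemmas~\ref{lem:halves} and~\ref{lem:metric}(3) to all five words. The sum of these digits exceeds $\epsilon\log p$ in modulus with probability $O(\delta/\epsilon^2)+o(1)$. Letting $\delta\to0$ and using~\eqref{eq:BH}, we find that the variables $12s(X_i,p)/\log p$ converge to independent Cauchy variables of scale $6/\pi$. This proves Theorem~\ref{thm:joint}, and Theorem~\ref{thm:one} is the case $k=e_1=b_1=1$.
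\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

We keep $k,D,E,\eta$ fixed and take $p$ large. By a \emph{factor} we mean a function
\[
\Phi(a)=W[ba^e/p,y]\qquad(a\in\FF_p^\times),
\]
where $W$ is a test function and $b,e,y$ are as in the proposition. Its complexity is that of $W$. In any collection of factors, equal exponents are understood to come with equal multipliers $b$. Cases~1--4 treat $f=X$ in increasing generality, and Case~5 treats arbitrary $f$.

\subsection*{Case 1: one exponent}
Let $F\colon\RR/\ZZ\to[-1,1]$ be $p^{1-\eta/2}$-Lipschitz. Its Fej\'er mean of order $p^{1-\eta/4}$ approximates it uniformly within $O(p^{-\eta/4}\log p)$. By Parseval's identity, the Fourier coefficients of this mean have $\ell^1$-norm $O(p^{1/2-\eta/8})$. The Gauss sum bound $\EE_a\exp(2\pi\mathrm{i}\,ba^e/p)\ll p^{-1/2}$ therefore gives
\begin{equation}\label{eq:gauss}
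\EE_aF(ba^e/p)=\int_0^1F+O(p^{-c}).
\end{equation}
Together with Lemma~\ref{lem:standard}(1), this shows that a factor of complexity $Q\le\exp((\log p)^{2/3})$ satisfies
\begin{equation}\label{eq:single}
\EE_a\Phi(a)=\int W+O(p^{-c}).
\end{equation}
In the same way, two such factors with $e_1=e_2$ and $y_2\le y_1$ satisfy
\begin{equation}\label{eq:same}
\EE_a\Phi_1(a)\Phi_2(a)=\int W_1\int W_2+O\bigl(Q^C(y_2/y_1)^c+p^{-c}\bigr).
\end{equation}

\subsection*{Preparation for the remaining cases}
Let $\omega\le(\log p)^{1/2}$ be a large integer, and let $m$ be the largest even integer not exceeding $(\log\omega)^{3/2}$. Let $\Phi_1,\ldots,\Phi_k$ be factors of complexity $\ee^\omega$. Choose a set $\cP$ of $\omega$ primes in $(\omega,\omega^2]$ dividing none of the levels, and let $N\le\omega^{2\omega}<p$ be their product.

Take two independent random divisors of $N$. By Hoeffding's inequality, the probability that fewer than $\omega/8$ primes divide the first but not the second is at most $\ee^{-\omega/32}$. Hence there is a set $\cR$ of $R\ge\ee^{\omega/100}$ divisors of $N$ such that, for any distinct $r,r'\in\cR$, at least $\omega/8$ primes divide $r'$ but not $r$. The complementary divisors $N/r$ have the same property.

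Let $\Phi$ be one of our factors and $r\in\cR$. Put $(r^*,b^*)=(r^e,b)$ if $e>0$, and $(r^*,b^*)=((N/r)^{|e|},bN^e)$ if $e<0$. By~\eqref{eq:dilate},
\begin{equation}\label{eq:rstar}
\Phi(ra)=W_{r^*}[b^*a^e/p,y].
\end{equation}
Here $b^*$ does not depend on $r$. If $W$ has level $M$, then all the $W_{r^*}$ have level $MN^E$ and complexity $\ee^\omega N^E$. If $\int W=0$, then~\eqref{eq:single} and Lemma~\ref{lem:dilates} give
\begin{equation}\label{eq:orth}
|\EE_a\Phi(r_1a)\cdots\Phi(r_la)|\le2\exp(-\omega^{3/4})
\end{equation}
for $2\le l\le m$ and $r_1,\ldots,r_l\in\cR$ with $r_1\notin\{r_2,\ldots,r_l\}$.

Next we encode all $R$ values $\Phi(ra)$ in a single variable with few values. Put $\Delta=\ee^{-2\omega}N^{-E}$. All but a proportion $\ee^{-\omega}$ of $\Gamma_0(MN^E)\backslash G$ can be covered by $\omega^{O(\omega)}$ balls of radius $\Delta$. Call their centres $g_1,g_2,\ldots$, and define on this quotient
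\[
\chi_t=\max\bigl(0,\min(1,2-\dist(\,\cdot\,,g_t)/\Delta)\bigr),\quad\psi_t=\chi_t\prod_{t'<t}(1-\chi_{t'}),\quad\psi_0=\prod_t(1-\chi_t).
\]
The $\psi_t$, $t\ge0$, form a partition of unity by test functions of complexity $\omega^{O(\omega)}$, and $\int\psi_0\le\ee^{-\omega}$. Given $a$, let $\xi$ take the value $t$ with probability $\psi_t[b^*a^e/p,y]$. Put $w_r(t)=W_{r^*}(g_t)$ for $t\ge1$ and $w_r(0)=0$.

Do this for each factor, independently given $a$. We obtain random variables $\xi_1,\ldots,\xi_k$ and functions $w_{i,r}$. By~\eqref{eq:rstar} and~\eqref{eq:single},
\begin{equation}\label{eq:encode}
\EE\,|\Phi_i(ra)-w_{i,r}(\xi_i)|\ll\ee^{-\omega}\qquad(r\in\cR).
\end{equation}
The number $J$ of values of $(\xi_1,\ldots,\xi_k)$ is $\omega^{O(\omega)}$. By our choice of $m$,
\begin{equation}\label{eq:few}
J^{2/m}=\ee^{o(\omega)}.
\end{equation}

\subsection*{Case 2: two factors with distinct exponents}
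Suppose that $k=2$, $e_1\ne e_2$ and $\int W_1=0$. We claim that
\begin{equation}\label{eq:pair}
\kappa\coloneqq|\EE_a\Phi_1(a)\Phi_2(a)|\le\exp(-\omega^{1/2}).
\end{equation}
Suppose not. Put $\phi_{i,r}(a)=\Phi_i(ra)$, so that $|\langle\phi_{1,r},\phi_{2,r}\rangle|=\kappa$ for all $r\in\cR$. Inner products and norms refer to $\EE_a$.

Let $H=\lceil p^{\eta/4}\rceil$, and split $\{1,\ldots,p-1\}$ into at most $2(p-1)/H$ intervals of length at most $H$. For $i=1,2$, partition $\FF_p^\times$ according to the interval containing $b_i^*a^{e_i}$. Discard the classes with fewer than $\kappa H/20$ elements; they make up a proportion at most $\kappa/10$. Let $P_i$ be the orthogonal projection onto the span of the indicators of the remaining classes.

By~\eqref{eq:rstar}, $\phi_{i,r}$ varies by at most $p^{-\eta/2}$ on each class. So $\|\phi_{i,r}-P_i\phi_{i,r}\|_1\le\kappa/5$, and hence $|\langle P_1\phi_{1,r},P_2\phi_{2,r}\rangle|\ge\kappa/2$. For the positive operator $P=P_1P_2P_1$, Jensen's inequality gives
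\[
\langle P^j\phi_{1,r},\phi_{1,r}\rangle\ge(\kappa/2)^{2j}\qquad(j\ge1).
\]
By~\eqref{eq:orth}, the Gram matrix of the $\phi_{1,r}$ has norm at most $1+2R\exp(-\omega^{3/4})$. Averaging over $r$ therefore yields
\[
(\kappa/2)^{2j}\le3\exp(-\omega^{3/4})\tr P^j.
\]
The matrix entries of $P_i$ lie in $[0,20/(\kappa H)]$, and the entry at $(a,a')$ vanishes unless $b_i^*(a'^{\,e_i}-a^{e_i})\in\{-H,\ldots,H\}$ in $\FF_p$. With the fixed $j$ supplied by Lemma~\ref{lem:cycles}, we get $\tr P^j=\tr(P_1P_2)^j\ll\kappa^{-2j}$. Thus $\kappa^{4j}\ll\exp(-\omega^{3/4})$, a contradiction for large $\omega$.

\subsection*{Case 3: separated factors}
We prove the following statement by induction on $k$.

\smallskip
\emph{Let $B$ be sufficiently large in terms of $k,E,\eta$, with $B^{4^k}\le\log p$. Suppose that $\Phi_1,\ldots,\Phi_k$ have complexity $\ee^B$, and that $|\log(y_i/y_{i'})|\ge B^{4^k}$ whenever $i\ne i'$ and $e_i=e_{i'}$. Then}
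\begin{equation}\label{eq:separated}
\Bigl|\EE_a\prod_{i\le k}\Phi_i(a)-\prod_{i\le k}\int W_i\Bigr|\le\ee^{-B}.
\end{equation}

For $k=1$ this is~\eqref{eq:single}. For $k\ge2$, the inductive hypothesis applies to any $k-1$ of the factors with $B^4$ in place of $B$. On replacing $W_1$ by $(W_1-\int W_1)/2$, it thus suffices to prove the bound $\ee^{-B}/4$ when $\int W_1=0$. For $k=2$ this follows from~\eqref{eq:same}, or from~\eqref{eq:pair} with $\omega=\lceil B^3\rceil$.

Let $k\ge3$, and make the above preparation with $\omega=\lceil B^2\rceil$. The functions $\psi_t$ have complexity at most $\ee^{B^4}$. By the inductive hypothesis, the probability that any $k-1$ of the $\xi_i$ take prescribed values is within $\ee^{-B^4}$ of the product of the corresponding means $\int\psi_t$. Sum this over the $\omega^{O(\omega)}$ possible values. It follows that
\[
\xi=\xi_1,\qquad\upsilon=\xi_2,\qquad\zeta=(\xi_3,\ldots,\xi_k)
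\]
satisfy the independence assumptions of Lemma~\ref{lem:three} with $\delta=\ee^{-\omega}$.

Take $w_r=w_{1,r}$, $F_r=w_{2,r}$ and $F'_r(\zeta)=\prod_{i\ge3}w_{i,r}(\xi_i)$. By~\eqref{eq:orth} and~\eqref{eq:encode}, we may take $\epsilon=3\exp(-\omega^{3/4})$. By the substitution $a\mapsto ra$ and~\eqref{eq:encode}, we may take
\[
\kappa=\max\Bigl(0,\Bigl|\EE_a\prod_i\Phi_i(a)\Bigr|-C\ee^{-\omega}\Bigr).
\]
Choose $j=\lceil\omega^{1/3}\rceil$, so that $\epsilon^{2j/m}\le\ee^{-\omega}$. Lemma~\ref{lem:three} and~\eqref{eq:few} give $\kappa^{2j}\le\ee^{-\omega/300}$. Hence $\kappa\le\exp(-B^{4/3}/700)$, which completes the induction.

\subsection*{Case 4: arbitrary factors}
Now let the factors have complexity $(\log p)^A$, with no separation assumed. Put $B_0=(\log\log p)^2$ and $B_{t+1}=B_t^{2\cdot4^k}$. For some $t\le k^2$, none of the numbers $|\log(y_i/y_{i'})|$ lies in $[B_t,B_{t+1})$. The conditions $e_i=e_{i'}$ and $|\log(y_i/y_{i'})|<B_t$ then define an equivalence relation on the indices.

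Choose one of the heights $y$ in each class. The product of the factors in the class is a single factor at height $y$, with test function $\prod_iW_i(\,\cdot\,h(y_i/y))$ of complexity at most $\exp(B_t^2)$. Case~3 applies to these merged factors with $B=B_t^2$. So $\EE_a\prod_i\Phi_i(a)$ is within $\ee^{-B_0}$ of the product of the means of the merged test functions.

The same conclusion holds for the classes belonging to any one exponent. Combining this with~\eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:monomial}
\EE_a\prod_{i\le k}\Phi_i(a)=\prod_e\int_0^1\prod_{i:\,e_i=e}W_i[\theta,y_i]\,d\theta+O(\ee^{-B_0}).
\end{equation}

\subsection*{Case 5: arbitrary rational functions}
Let $v\le D$ be the greatest common divisor of the orders of the zeros and poles of $f$. Then $f=c_0f_0^v$, where $c_0\in\FF_p^\times$ and $f_0\in\FF_p(X)$ is not a proper power in $\overline\FF_p(X)$. Replacing $f,e_i,b_i,E$ by $f_0,ve_i,b_ic_0^{e_i},DE$, we may assume that Lemma~\ref{lem:weil} applies to $f$.

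The expectation in the proposition equals $\EE_a\nu(a)\prod_i\Phi_i(a)+O(1/p)$. In view of~\eqref{eq:monomial}, it remains to bound
\[
S=\EE_a(\nu(a)-1)\prod_i\Phi_i(a).
\]
Make the preparation with $\omega=\lceil(\log\log p)^2\rceil$. Substitute $a\mapsto ra$, average over $r\in\cR$, and use~\eqref{eq:encode}. This gives
\[
|S|\le\EE_a\max_{t_1,\ldots,t_k}\Bigl|\frac1R\sum_{r\in\cR}(\nu(ra)-1)\prod_iw_{i,r}(t_i)\Bigr|+O(\ee^{-\omega}).
\]
Fix $t_1,\ldots,t_k$ and expand the $m$th moment of the inner average. Lemma~\ref{lem:weil} applies to a tuple $(r_1,\ldots,r_m)$, after reordering, unless every index $l$ has a partner $l'\ne l$ with $r_{l'}/r_l\in\mathcal E$.

There are at most $m^m$ ways to assign partners, and each gives a graph with at most $m/2$ components. The elements of $\cR$ are distinct modulo $p$, so there are at most $(4D^2m)^mR^{m/2}$ such tuples. Each contributes at most $D^m$. Bounding the maximum by an $\ell^m$-norm and using~\eqref{eq:few}, we conclude that
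\[
S\ll J^{1/m}\bigl(mR^{-1/2}+p^{-1/(2m)}\bigr)+\ee^{-\omega}\ll\ee^{-\omega/300}.
\]
This is smaller than every power of $\log p$, and the proposition follows.\qed

\section{Remarks and open questions}\label{sec:remarks}

The proof of Theorem~\ref{thm:joint} shows more than was stated: the large signed partial quotients of the fractions $b_if(n)^{e_i}/p$ form independent Poisson processes in the limit. In particular, their largest partial quotients $M_1,\ldots,M_k$ satisfy
\[
\PP(M_i\le z_i\log p\text{ for all }i)\longrightarrow\prod_{i\le k}\exp\Bigl(-\frac{12}{\pi^2z_i}\Bigr)\qquad(z_1,\ldots,z_k>0).
\]

The exponents cannot be allowed to repeat without a condition on the multipliers, as $s(-a,p)=-s(a,p)$ shows. The pair $s(a,p)$, $s(ba,p)$ is connected with the unipotent mixing problem of Blomer and Michel~\cite{BM}; its correlations are studied in~\cite{BMS}. We have not treated this case. Nor have we treated composite denominators, which~\cite{ESW,KL} do cover for unrestricted numerators, or rates of convergence.

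It seems reasonable to expect independence for general tuples $f_1(n),\ldots,f_k(n)$, as long as no $f_if_j^{\pm1}$ with $i\neq j$ is constant and no $f_i^{\pm1}$ is an affine function of $f_j^{\pm1}$. This is only a guess. Our argument needs a symmetry which dilates all the numerators at once, and general tuples have none.

\end{document}
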